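\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hop}{\mathcal{H}}
\newcommand{\Kop}{\mathcal{K}}
\newcommand{\Min}{\ensuremath{\mathsf{Min}}}
\newcommand{\Max}{\ensuremath{\mathsf{Max}}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Inst}{\mathsf{Inst}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXPTIME}}}
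\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Sup}{\mathsf{Sup}}
\DeclareMathOperator{\Inf}{\mathsf{Inf}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{One-Clock Weighted Timed Games are EXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighted timed games (WTGs) model the synthesis of cost-optimal real-time controllers. Their value problem is undecidable with two clocks and decidable with one. In the latter case, it was known to lie between \PSPACE{} and doubly exponential time for arbitrary weights written in binary, and its complexity was open even for non-negative weights. We prove that it is \EXP-complete. The value function is computable in single exponential time for arbitrary binary weights, and in polynomial time if the number of locations is fixed. Hardness holds already without resets and with non-negative weights written in unary.
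\end{abstract}

\maketitle

\section{Introduction}

A real-time controller has to decide both what to do and when to do it, in an environment that it does not control. Its synthesis is commonly phrased as a game played on a timed automaton~\cite{AD94}. In order to compare correct controllers with one another, \emph{weighted timed games} (WTGs)~\cite{ABM04,BCFL04} charge a weight for every transition and for every time unit spent in a location. Player \Min{} tries to reach a target as cheaply as possible, player \Max{} opposes this, and the \emph{value problem} compares the best cost that \Min{} can guarantee with a threshold.

Two clocks are enough to make this problem undecidable~\cite{GOVW25}, which explains the interest in one-clock WTGs. For non-negative weights, they were solved by Bouyer, Larsen, Markey and Rasmussen~\cite{BLMR06}, and exponential-time algorithms followed~\cite{Rut11,HIM13}. Brihaye, Geeraerts, Haddad, Lefaucheux and Monmege~\cite{BGH15,BGH22} allowed negative weights, under restrictions on the cycles that reset the clock. Monmege, Parreaux and Reynier~\cite{MPR25} removed these restrictions. Their algorithm is exponential in the number of locations and in the largest weight, hence doubly exponential for the binary encoding.

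On the side of lower bounds, Fearnley, Ibsen-Jensen and Savani~\cite{FIS20} proved \PSPACE-hardness, and \PSPACE-completeness for acyclic games with non-negative weights. The gap between \PSPACE{} and the upper bounds was left open in~\cite{MPR25}. To our knowledge, it was open even for \emph{simple} games, which have no resets and only trivial guards, with non-negative weights.

We close this gap from both sides. We compute the value function of every one-clock WTG in single exponential time with binary weights, and we show that the value problem is \EXP-hard for simple games with non-negative unary weights. The second result is incompatible with the pseudo-polynomial bound for simple games stated in~\cite{BGH22} and used in~\cite{MPR25}; we come back to this in Remark~\ref{rem:conflict}. The proofs have four ingredients.
\begin{itemize}
\item We extend the backward sweep of Hansen, Ibsen-Jensen and Miltersen~\cite{HIM13} to games without resets that have arbitrary weights and real parameters. The values are then affine forms of the parameters, with coefficients of exponential length (Section~\ref{sec:sweep}).
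\item The values just after a reset form the greatest fixpoint of a monotone non-expansive map, with one coordinate per location. We find it exactly by nested binary searches, with no unfolding of the game (Section~\ref{sec:resets}).
\item As in~\cite{FIS20}, we read value functions as signals (Section~\ref{sec:networks}). We show that the frequency of a family of triangular waves can be doubled at the price of one unit of slope, so that small weights produce exponentially many oscillations (Section~\ref{sec:waves}).
\item Driven by these waves, the cycles of a game can store and average real numbers for exponentially many rounds. These numbers have exponentially many digits, enough to hold the tape of a Turing machine (Section~\ref{sec:hardness}).
\end{itemize}

\section{Weighted timed games}

\subsection{Definitions}
We use the model of~\cite{MPR25}. There is one clock, bounded by some $M\in\N$. We let $\Rbar=\R\cup\{-\infty,+\infty\}$.

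\begin{defi}
A WTG $\G$ consists of:
\begin{itemize}
\item a finite set $Q=Q_{\Min}\uplus Q_{\Max}\uplus Q_t$ of locations, where $Q_t$ contains the \emph{targets}, and a set $Q_u\subseteq Q\setminus Q_t$ of \emph{urgent} locations;
\item a finite set of transitions $(q,I,R,w,q')$, where $q\notin Q_t$, the \emph{guard} $I\subseteq[0,M]$ is an interval with integer endpoints, $R$ tells whether the clock is reset, and $w\in\Z$;
\item a \emph{rate} $\wt(q)\in\Z$ for each $q\notin Q_t$, and \emph{final weights} $\wt_t\colon Q_t\times[0,M]\to\Rbar$.
\end{itemize}
It is \emph{simple} if it has no reset and no urgent location, all its guards are $[0,M]$, and it has a single target, of final weight $0$.
\end{defi}

\para{Plays and value}
Configurations are pairs $(q,\nu)\in Q\times[0,M]$. In a non-target configuration, the owner of $q$ picks a transition $(q,I,R,w,q')$ and a delay $t\geq0$ with $\nu+t\in I$, and with $t=0$ if $q$ is urgent. This \emph{edge} has weight $t\,\wt(q)+w$. It leads to $(q',0)$ if the clock is reset, and to $(q',\nu+t)$ otherwise. As in~\cite{MPR25}, every non-target configuration is assumed to have an edge. A play that reaches a target pays the sum of the weights of its edges plus the final weight. An infinite play pays $+\infty$. The \emph{value} $\Val_\G(q,\nu)$ is the infimum over the strategies of \Min{} of the supremum over those of \Max{} of the payoff from $(q,\nu)$. Strategies may depend on the whole history. The value problem asks whether $\Val_\G(q,0)\leq c$, for given $\G$, $q$ and rational $c$.

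\para{Regions and final weights}
The \emph{borders} are $0$, $M$ and the endpoints of the guards. A \emph{region} is a border, or an open interval between consecutive borders. On each region, a final weight function is either constantly $+\infty$, constantly $-\infty$, or continuous and piecewise affine with finitely many rational \emph{cutpoints} and rational coefficients. Rescaling time and weights makes these rationals integers, with a polynomial increase of the binary encoding. We then declare these cutpoints to be borders too. Thus, on each region, a finite final weight is affine with integer coefficients.

Throughout, $n=|Q|$ and $L$ is the length of the binary encoding of $\G$. We let $W\geq2$ be the least integer that bounds $M$ and the absolute values of all rates, transition weights and coefficients of final weights.

\subsection{Fixpoint characterisation of the value}
We write $\opt_q$ for $\sup$ if $q\in Q_{\Max}$, and for $\inf$ otherwise. Given $X\colon Q\times[0,M]\to\Rbar$, let $\F(X)(q,\nu)=\wt_t(q,\nu)$ if $q$ is a target, and otherwise
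\[
\F(X)(q,\nu)=\opt_q\{\,z+X(q',\nu') \mid \text{an edge of weight $z$ leads from $(q,\nu)$ to $(q',\nu')$}\,\}.
\]
We call $X$ a \emph{post-fixpoint} if $X\leq\F(X)$. By the Knaster--Tarski theorem, the greatest fixpoint of a monotone operator on a complete lattice is also its greatest post-fixpoint. The first item below is proved in~\cite[Section~8]{MPR25}. We include an argument because we need it for irrational final weights too.

\begin{lem}\label{lem:gfp}
For every WTG $\G$, with arbitrary final weights:
\begin{enumerate}
\item $\Val_\G$ is the greatest fixpoint of $\F$;
\item\label{it:local} if $X\leq\F(X)$ on a set $S$ of configurations and $X=\Val_\G$ outside $S$, then $X\leq\Val_\G$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c>\F(\Val_\G)(q,\nu)$ be real, with $q\notin Q_t$. Then \Min{} can ensure that the first edge satisfies $z+\Val_\G(q',\nu')<c$, and continue with a strategy that pays less than $c-z$. Hence $\Val_\G\leq\F(\Val_\G)$. Now let $X\leq\F(X)$ and let $c<X(q,\nu)$ be real. The property ``the weight accumulated so far plus $X$ at the current configuration exceeds $c$'' is preserved by all moves of \Min{} and by some move of \Max. Thus \Max{} can ensure a payoff above $c$, and $X\leq\Val_\G$. This proves the first item. For the second, $\max(X,\Val_\G)$ is a post-fixpoint.
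\end{proof}

\subsection{Contribution}

\begin{thm}\label{thm:upper}
The value function of every one-clock WTG, including the regions where it is infinite, is computable in time $2^{O(n^2\log n)}L^{O(n)}$.
\end{thm}

\begin{thm}\label{thm:lower}
The value problem of one-clock WTGs is \EXP-complete. It is \EXP-hard for simple WTGs with $M=1$ whose rates and weights are non-negative integers written in unary.
\end{thm}

\begin{rem}\label{rem:conflict}
Theorem~5.13 of~\cite{BGH22} states a pseudo-polynomial bound on the number of cutpoints of the value function of a simple game. Theorem~\ref{thm:lower} rules out a pseudo-polynomial algorithm, and Corollary~\ref{cor:cutpoints} gives explicit counterexamples to the bound itself. In~\cite{MPR25}, that bound determines the depth of the unfolding, and it underlies the polynomial-space approach suggested in the conclusion. Our proofs do not use it. In particular, the decidability and the exponential-time bound announced in~\cite{MPR25} do hold, by Theorem~\ref{thm:upper}.
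\end{rem}

Sections~\ref{sec:sweep} and~\ref{sec:resets} prove Theorem~\ref{thm:upper}. The proof of hardness, in Sections~\ref{sec:networks} to~\ref{sec:hardness}, can be read independently of them.

\section{How to solve games without resets}\label{sec:sweep}

In this section, $\G$ has no reset. Some targets $p$ may have as final weight a constant \emph{parameter} $y_p\in\Rbar$, which is not counted in $L$ or $W$. A rational has \emph{size} at most $\beta$ if its numerator and denominator are at most $2^\beta$ in absolute value; infinite values have size $0$. A \emph{form of height $h$} is an expression $(c_0+\sum_p c_py_p)/D$, where $p$ ranges over the finite parameters and $D\geq 1$, $c_0$, $c_p$ are integers of absolute value at most $h$. We want to show:

\begin{prop}\label{prop:resetfree}
There is an explicit bound $B=n^{O(n)}L^{O(1)}$ such that, for all parameters $y$, each finite $\Val_\G(q,0)$ is the value at $y$ of a form of height $2^B$. If the parameters have size at most $\beta$, then $\Val_\G$ is computable in time $(n^nL+\beta)^{O(1)}$.
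\end{prop}

We compute $V=\Val_\G$ from valuation $M$ down to $0$. The sweep, and the potential that bounds its length, are adapted from the treatment of non-negative weights in~\cite{HIM13}. We will often use the following consequence of $V=\F(V)$. For $q\notin Q_u\cup Q_t$ and $\nu\leq\nu'$,
\begin{equation}\label{eq:wait}
\begin{gathered}
(\nu'-\nu)\wt(q)+V(q,\nu')\ \text{ is the optimum defining $\F(V)(q,\nu)$,}\\
\text{restricted to the delays at least $\nu'-\nu$.}
\end{gathered}
\end{equation}

\subsection{Instantaneous games}
An \emph{instantaneous game} is given by a subset of $Q$, finitely many arcs $(q,w,q')$ with $w\in\R$, and an \emph{exit} $e_q\in\Rbar$ for each non-urgent location, targets included. Targets have no outgoing arc, and urgent locations have at least one. Its \emph{solution} $v$ is the greatest fixpoint of
\[
\Hop(x)_q=\opt_q\big(\{w+x_{q'}\mid (q,w,q')\text{ is an arc}\}\cup\{e_q\mid q\notin Q_u\}\big).
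\]
When $v_q$ is finite, an arc $(q,w,q')$ is \emph{tight} if $v_q=w+v_{q'}$, and the exit of $q$ is \emph{tight} if $v_q=e_q$. A \emph{trap} is a set $S$ of locations where $v$ is finite, such that each location of \Max{} in $S$ has a tight arc into $S$, while each other location of $S$ has no tight exit and no tight arc leaving $S$.

\begin{lem}\label{lem:inst}
The only trap is the empty set. Each finite $v_q$ is the sum of an exit and of at most $n-1$ arc weights. The solution is computable with a number of additions and comparisons polynomial in $n^n$ and in the number of arcs.
\end{lem}
\begin{proof}
Adding a small $\varepsilon>0$ to $v$ on a trap gives a post-fixpoint, so traps are empty. The locations of finite value from which no path of tight arcs leads to a tight exit form a trap, so there are none. This gives the second claim. By following shortest such paths, $v$ is obtained by choosing, for each location, either $+\infty$, or $-\infty$, or its exit, or a successor (through the best arc for the owner), without creating a cycle. We try these at most $(n+3)^n$ choices and keep the greatest fixpoint found.
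\end{proof}

For a region $I$, we let $\Inst(I,e)$ be the solution of the instantaneous game on $Q$ with exits $e$, whose arcs are the transitions with a guard containing $I$.

\begin{lem}\label{lem:border}
Let $b$ be a border. Let $e_q=\wt_t(q,b)$ for targets. For the other non-urgent locations, let $e_q=\lim_{\nu\to b^+}V(q,\nu)$ if $b<M$, and $e_q=\opt_q\emptyset$ if $b=M$. Then $V(\cdot,b)=\Inst(\{b\},e)$.
\end{lem}
\begin{proof}
By~\eqref{eq:wait}, the limit exists and is the optimum over all positive delays. So, when the values outside $Q\times\{b\}$ are fixed to those of $V$, the operator $\F$ acts on $Q\times\{b\}$ as $\Hop$. We conclude by Lemma~\ref{lem:gfp}.
\end{proof}

\subsection{One step of the sweep}
We fix an open region $I=(a,a')$ and some $b\in(a,a']$. Arcs are now the transitions enabled on $I$. Let $Y_q(s)=V(q,b-s)$ for $0<s<b-a$. If $q\notin Q_u\cup Q_t$, we let $e_q=V(q,b)$ and $r_q=\wt(q)$. If $q$ is a target, we write $\wt_t(q,b-s)=e_q+r_qs$, with $r_q=0$ when this is infinite. By~\eqref{eq:wait} and Lemma~\ref{lem:gfp}, $Y$ is the greatest fixpoint of the operator
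\[
\Kop(X)_q(s)=
\begin{cases}
\opt_q\{w+X_{q'}(s)\} & \text{if } q\in Q_u,\\
\opt_q\big(\{r_q(s-u)+w+X_{q'}(u)\mid 0<u\leq s\}\cup\{e_q+r_qs\}\big) & \text{otherwise,}
\end{cases}
\]
where $(q,w,q')$ ranges over the arcs leaving $q$. Let $v=\Inst(I,e)$, and let $\Hop$ be the corresponding operator.

\begin{lem}\label{lem:limit}
For all $q$ and $s$, we have $v_q-Ws\leq Y_q(s)\leq v_q+Ws$. Moreover, $v=V(\cdot,b)$ if $b\in I$.
\end{lem}
\begin{proof}
For a vector $x$, let $x^\pm_q(s)=x_q\pm Ws$. As $|r_q|\leq W$, comparing the options one by one gives $\Kop(x^-)\geq\Hop(x)^-$ and $\Kop(x^+)\leq\Hop(x)^+$. So $v^-$ is a post-fixpoint of $\Kop$, and $v^-\leq Y$. Next, let $x_q=\sup_s(Y_q(s)-Ws)$. Then $Y=\Kop(Y)\leq\Kop(x^+)\leq\Hop(x)^+$, whence $x\leq\Hop(x)$ and $x\leq v$.

Let $b\in I$. Since $V=\F(V)$ and delay $0$ is allowed on all arcs, $V(\cdot,b)$ is a fixpoint of $\Hop$. Hence $V(\cdot,b)\leq v$. Let $X$ be $V$ with $V(\cdot,b)$ replaced by $v$, so that $\F(X)\geq V$. If $v_q>V(q,b)$, then either $q$ is urgent, or $q\in Q_{\Max}$ and $\Hop(v)_q$ is attained by an arc. In both cases $v_q\leq\F(X)(q,b)$. Thus $X$ is a post-fixpoint, and $v\leq V(\cdot,b)$.
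\end{proof}

Applying the lemma to all $b\in I$ shows that, on $I$, each $V(q,\cdot)$ is either constantly infinite, or finite and continuous. From a location with finite values, an arc of \Min{} cannot lead to $-\infty$, and an arc of \Max{} cannot lead to $+\infty$. Arcs to infinite locations are thus never useful. While we work in $I$, we keep only the locations with finite values and the arcs between them.

To find the slopes, consider the instantaneous game whose arcs are the arcs that are tight for $v$, each with weight $\frac1{n+1}$, and whose exits are the $r_q$. We call its solution $\lambda$ the \emph{labelling at $b$}. The constant $-W$ is a post-fixpoint, and $\{q\mid\lambda_q=+\infty\}$ is a trap for $v$, so $\lambda$ is finite. By Lemma~\ref{lem:inst}, each $\lambda_q$ has the form $r_p+\frac{k}{n+1}$ with $0\leq k<n$. Taking integer parts, $\sigma_q=\lfloor\lambda_q\rfloor$ satisfies
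\begin{equation}\label{eq:slopes}
\sigma_q=\opt_q\big(\{\sigma_{q'}\mid (q,w,q')\text{ is tight}\}\cup\{r_q\mid q\notin Q_u\}\big).
\end{equation}
Let $X_q(s)=v_q+\sigma_qs$. The \emph{slack} of an arc $(q,w,q')$ is $w+X_{q'}(s)-X_q(s)$ if $q\in Q_{\Min}$, and the opposite if $q\in Q_{\Max}$. For a tight arc it is zero at $s=0$, and non-decreasing by~\eqref{eq:slopes}. For another arc it is positive at $s=0$. Let $s_1$ be the least $s>0$ such that $s=b-a$ or the slack of a non-tight arc vanishes at $s$.

\begin{lem}\label{lem:step}
$Y=X$ on $(0,s_1)$.
\end{lem}
\begin{proof}
We first show that $X\leq\Kop(X)$ on $(0,s_1)$, which gives $X\leq Y$ by Lemma~\ref{lem:gfp}.\eqref{it:local}. This is clear for targets. For $q\in Q_{\Min}$, slacks are non-negative and, if $q$ is not urgent, $\sigma_q\leq r_q$ and $v_q\leq e_q$. So every option is at least $X_q(s)$. For $q\in Q_{\Max}$, if $\sigma_q=\sigma_{q'}$ along a tight arc, then taking this arc at once yields $X_q(s)$. Otherwise $q$ is not urgent and $\sigma_q=r_q$. Then either the exit is tight and yields $X_q(s)$, or some arc is tight and yields $X_q(s)$ in the limit $u\to0$.

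Conversely, fix $0<s_0<s_1$, and let $\mu$ be the supremum of $Y_q(s)-X_q(s)$ over all $q$ and all $s\in(0,s_0]$. It is finite by Lemma~\ref{lem:limit}. Suppose that $\mu>0$. Choose $\eta\in(0,\mu]$ below the slacks of all non-tight arcs on $[0,s_0]$. We reach a contradiction by proving that $Y_q\leq X_q+\mu-\eta$ on $(0,s_0]$, by induction on $\lambda_q$. For targets, $Y_q=X_q$.
\begin{itemize}
\item Let $q\in Q_{\Min}$ be non-urgent with $\lambda_q=r_q$. By~\eqref{eq:wait}, $Y_q(s)\leq r_q(s-u)+Y_q(u)$ for $0<u\leq s$. Letting $u\to0$ gives $Y_q(s)\leq X_q(s)$.
\item Any other $q\in Q_{\Min}$ has a tight arc $(q,w,q')$ with $\lambda_{q'}<\lambda_q$ and $\sigma_{q'}=\sigma_q$. Then $Y_q\leq w+Y_{q'}\leq w+X_{q'}+\mu-\eta=X_q+\mu-\eta$.
\item Let $q\in Q_{\Max}$. Every arc satisfies $w+Y_{q'}(u)\leq X_q(u)+\mu-\eta$ on $(0,s_0]$. For a tight arc, this follows from the induction hypothesis, as $\lambda_{q'}<\lambda_q$. For another arc, it follows from the choice of $\mu$ and $\eta$. If $q$ is not urgent, we also have $r_q\leq\sigma_q$ and $e_q\leq v_q$. So every option in $\Kop(Y)_q(s)$ is at most $X_q(s)+\mu-\eta$.\qedhere
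\end{itemize}
\end{proof}

If $b'=b-s_1$ is greater than $a$, the sweep goes on from $b'$. By continuity and Lemma~\ref{lem:limit}, the new vector $v$ is $X(s_1)$. If $b'=a$, then $X(s_1)$ provides the limits needed in Lemma~\ref{lem:border}.

\subsection{Length of the sweep}

\begin{lem}\label{lem:count}
The sweep crosses $I$ in at most $n^{2n}$ steps.
\end{lem}
\begin{proof}
Let $\lambda$ and $\lambda'$ be the labellings at $b$ and at $b'=b-s_1>a$. Some arc with a decreasing slack is tight at $b'$, so $\lambda\neq\lambda'$ by~\eqref{eq:slopes} at $b'$. Let $\theta$ be least such that $\{q\mid\lambda_q=\theta\}\neq\{q\mid\lambda'_q=\theta\}$. Thus $\lambda_q=\lambda'_q$ as soon as one of them is below $\theta$. An arc that attains the optimum defining $\lambda_q$ has $\sigma_{q'}=\sigma_q$, so it is still tight at $b'$.

Let $q\in Q_{\Min}$ with $\lambda_q=\theta$. If the exit attains $\lambda_q$, then $\lambda'_q\leq r_q=\theta$. If an arc to $q'$ does, then $\lambda'_{q'}=\lambda_{q'}$, and again $\lambda'_q\leq\theta$. Hence $\lambda'_q=\theta$. Now let $q\in Q_{\Max}$ with $\lambda'_q=\theta$. If the exit attains $\lambda_q$, then $\lambda_q=r_q\leq\theta$. If an arc to $q'$ does, then $\lambda'_{q'}+\frac1{n+1}\leq\theta$, so $\lambda_{q'}=\lambda'_{q'}$, and again $\lambda_q\leq\theta$. Hence $\lambda_q=\theta$. Labels of targets do not change.

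So label $\theta$ can only gain locations of \Min{} and lose locations of \Max. List, for each possible label in increasing order, the number of locations of \Min{} minus the number of locations of \Max{} that carry it. This list increases lexicographically at each step, so no labelling occurs twice. The $r_p$ do not depend on $b$, so there are at most $n^2$ possible labels and $n^{2n}$ labellings.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:resetfree}]
Starting from $M$, we solve an instantaneous game at each border and another one at the right end of each open region, which we then sweep. This makes $n^{2n}L^{O(1)}$ steps, each with $n^{O(n)}L^{O(1)}$ arithmetic operations.

Suppose that $b$ and the current finite values are given by forms of height $h$ with a common denominator. After solving an instantaneous game, each finite value is an integer of absolute value at most $nW+W^2$, plus possibly one previous value or one parameter (Lemma~\ref{lem:inst}). In a step of the sweep, $s_1$ is $b-a$ or some $(w+v_{q'}-v_q)/(\sigma_q-\sigma_{q'})$, and the new numbers are $b-s_1$ and the $v_q+\sigma_qs_1$. In both cases, we get forms of height $(n+5)W^2h$ with a common denominator. This gives $B$, and it also bounds the size of all numbers handled by $O(B+n\beta)$.
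\end{proof}

\section{Values after a reset}\label{sec:resets}

Let $\G$ now be any WTG, with $Q=\{1,\dots,n\}$. As in~\cite{BGH22}, we replace resets by targets. For $y\in\Rbar^n$, the game $\G[y]$ has a new target $\hat q$ of final weight $y_q$ for each $q\in Q$, and each transition with a reset into $q$ becomes a transition without reset into $\hat q$. We define
\[
\Psi\colon\Rbar^n\to\Rbar^n,\qquad \Psi_q(y)=\Val_{\G[y]}(q,0).
\]
Proposition~\ref{prop:resetfree} applies to $\G[y]$, and we keep the notation $B$ for the bound it gives. Comparing the payoffs of each play shows that $\Psi$ is monotone and that
\begin{equation}\label{eq:subhom}
\Psi(y+a)\leq\Psi(y)+a\qquad\text{for all real }a\geq0.
\end{equation}
Hence, when the infinite entries of $y$ are fixed and the others range over $\R$, each $\Psi_q$ is either an infinite constant, or finite and continuous.

\begin{lem}\label{lem:psi}
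The vector $y^*=\Val_\G(\cdot,0)$ is the greatest fixpoint of $\Psi$, and $\Val_\G=\Val_{\G[y^*]}$ on $Q\times[0,M]$.
\end{lem}
\begin{proof}
Let $\F_y$ be the operator of $\G[y]$, seen as acting on $Q\times[0,M]$. It is monotone in $y$, and $\F(X)=\F_{X(\cdot,0)}(X)$. So $\Val_\G$ is a fixpoint of $\F_{y^*}$, which gives $\Val_\G\leq\Val_{\G[y^*]}$ and $y^*\leq\Psi(y^*)$. Conversely, let $y\leq\Psi(y)$ and $X=\Val_{\G[y]}$. Then $X=\F_y(X)\leq\F_{\Psi(y)}(X)=\F(X)$. Thus $X\leq\Val_\G$, and $y\leq\Psi(y)\leq y^*$.
\end{proof}

We compute $y^*$ one coordinate at a time. Nested binary search was used by Dang, Qi and Ye~\cite{DQY} to find some fixpoint of a monotone map on a grid. Here, \eqref{eq:subhom} lets us find the greatest one, and Proposition~\ref{prop:resetfree} lets us find it exactly. For $0\leq j\leq n$ and $z\in\Rbar^{n-j}$, let $\Gamma_j(z)\in\Rbar^j$ be the greatest fixpoint of $x\mapsto(\Psi_1,\dots,\Psi_j)(x,z)$. Thus $y^*=\Gamma_n$.

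\begin{lem}\label{lem:size}
There is an absolute constant $\kappa$ such that, if the entries of $z$ have size at most $\beta\geq B$, then those of $\Gamma_j(z)$ are infinite or rational, of size at most $\kappa n^2\beta$.
\end{lem}
\begin{proof}
Let $x^*\in\R^J$ collect the finite entries of $\Gamma_j(z)$. Fixing $z$ and the infinite entries turns $\Psi$ into a continuous map $\psi\colon\R^J\to\R^J$. The infinite outputs do not depend on the argument, so $x^*$ is the greatest fixpoint of $\psi$. Let $\mathcal L$ be the finite set of affine functions on $\R^J$ obtained by substituting $z$ in the forms of height $2^B$. It contains the coordinates. Let $E$ be the affine space defined by all the equations $\ell=\ell'$, with $\ell,\ell'\in\mathcal L$, that hold at $x^*$.

For all $x$ and $q\in J$, we have $\psi_q(x)=\ell(x)$ for some $\ell\in\mathcal L$. If $x$ is close enough to $x^*$, continuity forces $\ell(x^*)=\psi_q(x^*)=x^*_q$. If moreover $x\in E$, then $\psi_q(x)=x_q$. So all points of $E$ near $x^*$ are fixpoints. As $x^*+d$ and $x^*-d$ cannot both be below $x^*$ for $d\neq0$, we get $E=\{x^*\}$. After clearing denominators, the equations of $E$ have integer coefficients of size $O(n\beta)$, and Cramer's rule concludes.
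\end{proof}

\begin{lem}\label{lem:search}
Let $j\geq1$, $z\in\Rbar^{n-j}$ and $h(t)=\Psi_j(\Gamma_{j-1}(t,z),t,z)$. Let $t^*$ be the last entry of $\Gamma_j(z)$. Then $t^*$ is the greatest $t\in\Rbar$ with $t\leq h(t)$, and $\Gamma_j(z)=(\Gamma_{j-1}(t^*,z),t^*)$. If $t^*$ is finite, then every real $t\leq t^*$ satisfies $t\leq h(t)$.
\end{lem}
\begin{proof}
If $t\leq h(t)$, then $(\Gamma_{j-1}(t,z),t)$ is a post-fixpoint, so it is below $\Gamma_j(z)$. Conversely, the first $j-1$ entries of $\Gamma_j(z)$ form a fixpoint for the parameters $(t^*,z)$. They are thus below $\Gamma_{j-1}(t^*,z)$, and $t^*\leq h(t^*)$. This proves the first two claims.

Let $t$ and $a\geq0$ be real. By~\eqref{eq:subhom}, $\Gamma_{j-1}(t+a,z)-a$ is a post-fixpoint for the parameters $(t,z)$, so it is below $\Gamma_{j-1}(t,z)$. Hence $h(t+a)\leq h(t)+a$. Taking $a=t^*-t$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
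We compute $\Gamma_j(z)$ recursively, for $z$ of size at most $\beta\geq B$. An evaluation of $h$ costs one call to $\Gamma_{j-1}$ and one evaluation of $\Psi$. Let $C=2^{\kappa n^2\beta}$. If $h(+\infty)=+\infty$, then $t^*=+\infty$. If not, Lemmas~\ref{lem:size} and~\ref{lem:search} show that $t^*=-\infty$ exactly when $h(-C)<-C$. In the remaining case, we bisect $[-C,C]$ with the test $t\leq h(t)$, until the interval is shorter than $C^{-2}$. Then $t^*$ is its only rational with denominator at most $C$, and continued fractions find it in polynomial time. One more call gives $\Gamma_{j-1}(t^*,z)$.

This makes $O(n^2\beta)$ recursive calls, on arguments of size $O(n^2\beta)$. The recursion has depth $n$, so all sizes stay below $(O(n^2))^nB=n^{O(n)}L^{O(1)}$. The total number of calls is $(n^{O(n)}L^{O(1)})^n$, and each evaluation of $\Psi$ takes time $n^{O(n)}L^{O(1)}$. Having found $y^*$, we solve $\G[y^*]$ and apply Lemma~\ref{lem:psi}.
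\end{proof}

\section{Definition of the networks}\label{sec:networks}

We turn to the lower bound. It is easier to describe our games by the equations that their values satisfy, as functions of the remaining time $s=M-\nu$. We call these functions \emph{signals}.

\begin{defi}
A \emph{network} on $[0,M]$ is a finite directed graph in which each node has an unknown signal $U\colon[0,M]\to\Rbar$ and one equation. This equation involves the signals $U_1,\dots,U_k$ of the successors of the node, and has one of the following kinds:
\begin{itemize}
\item a \emph{line} ($k=0$): $U(s)=w+\rho s$;
\item a \emph{gate} ($k\geq1$): $U=\min_i(w_i+U_i)$ or $U=\max_i(w_i+U_i)$;
\item a \emph{waiting node} ($k=1$): $U=\Sup_\rho U_1$ or $U=\Inf_\rho U_1$, where
\[
(\Sup_\rho U_1)(s)=\sup_{0\leq u\leq s}\big(U_1(u)+\rho(s-u)\big),\qquad
(\Inf_\rho U_1)(s)=\inf_{0\leq u\leq s}\big(U_1(u)+\rho(s-u)\big).
\]
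\end{itemize}
The \emph{offsets} $w,w_i$ and the \emph{slopes} $\rho$ are integers. We require that every node has a path to a line, and that the offsets on cycles are zero.
\end{defi}

An acyclic network has a unique solution. The opposite signals are produced by the network with $\min,\Inf$ exchanged with $\max,\Sup$, and with opposite offsets and slopes.

Two devices of~\cite{FIS20} turn networks into games: values are measured relative to a linear function, and extremal rates remove the incentive to wait.

\begin{lem}\label{lem:realise}
Given a network with slopes in $[-R_0,R_0]$, one can build in polynomial time a simple WTG $\G$, whose non-target locations are the nodes, and integers $\pi(q)$, such that
\[
U_q(s)=\Val_\G(q,M-s)-R_0s+\pi(q)
\]
is a solution of the network. Rates lie in $[0,2R_0]$ and transition weights are non-negative. These weights and the $|\pi(q)|$ are polynomially bounded in the number of nodes and the absolute values of the offsets. If the network is acyclic, so is $\G$.
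\end{lem}
\begin{proof}
We first allow negative transition weights and take $\pi=0$. Arcs become transitions, weighted by their offsets ($0$ for waiting nodes). A node $\Sup_\rho$ goes to \Max{} and a node $\Inf_\rho$ to \Min, with rate $R_0+\rho$. A $\max$ gate goes to \Max{} with rate $0$, and a $\min$ gate to \Min{} with rate $2R_0$. A line $w+\rho s$ goes to \Max{} with rate $R_0+\rho$, and has one transition, of weight $w$, to the target. The signal of the target is $-R_0s$. With $\rho_q=\wt(q)-R_0$, the equation $\Val_\G=\F(\Val_\G)$ reads
\begin{equation}\label{eq:bellman}
U_q(s)=\opt_q\{\rho_q(s-u)+w+U_{q'}(u)\mid 0\leq u\leq s,\ q\xrightarrow{w}q'\}.
\end{equation}
This is the required equation for waiting nodes and for lines.

Consider the families of signals such that $U_q(s)\leq U_q(s')+R_0|s-s'|$ for all $q,s,s'$. This class contains the constant $+\infty$ and is closed under infima. It is preserved by $\F$, as one sees by writing $u=\theta s$ with $\theta\in[0,1]$ in~\eqref{eq:bellman}. The greatest fixpoint is reached by transfinite iteration from $+\infty$, so it lies in the class. At a gate, the optimum in~\eqref{eq:bellman} is therefore attained at $u=s$, as required.

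Finally, we use Johnson's reweighting~\cite{Joh77}. Let $\pi(q)$ be the least weight of a path from $q$ to the target; it exists because cycles have weight $0$. We replace the weight $w$ of each transition from $q$ to $q'$ by $w+\pi(q')-\pi(q)\geq0$. This subtracts $\pi(q)$ from all payoffs from $q$.
\end{proof}

We also need lines whose constant terms have many binary digits, although offsets must remain small integers. We say that $U$ \emph{settles on} an affine function $\ell$ \emph{by time} $s_0$ if $U\leq\ell$ on $[0,M]$ and $U=\ell$ on $[s_0,M]$.

\begin{lem}\label{lem:lines}
Let $p\geq1$ and $\rho\in[-64,64]$ be integers, and let $c\in4^{-p}\Z$. An acyclic network with $O(p)$ nodes, slopes in $[-128,128]$ and offsets $O(p+|c|)$ has a signal that settles on $c+\rho s$ by time $3p+1$.
\end{lem}
\begin{proof}
Suppose that $U$ settles on $\ell_1$ by time $s_0$, that a line $\ell_2$ meets $\ell_1$ at a time $u\geq s_0$, and that the mean $\rho'$ of their slopes is an integer. Then $\min(U,\ell_2)\leq(\ell_1+\ell_2)/2$, with equality at $u$. So $\Sup_{\rho'}\min(U,\ell_2)$ settles on $(\ell_1+\ell_2)/2$ by time $u$. We call this \emph{averaging} $U$ with $\ell_2$.

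Let $U$ settle on a constant $x\in[0,4]$ by an integer time $s_0$. Averaging it with $-2(s-s_0-2)$ gives $x/2-(s-s_0-2)$ by time $s_0+2-x/2$. Averaging the result with $s-s_0-2$ gives $x/4$ by time $s_0+2+x/4\leq s_0+3$. Starting from $0$, we alternately add a digit in $\{0,1,2,3\}$ and divide by $4$. With a last integer offset, we get every constant of $4^{-p}\Z$ by time $3p$.

If $\rho\neq0$, choose $c'\in c+\Z$ with $c'/\rho\in[0,1]$. Averaging the constant $2c'$ with $2\rho(s-3p)$ gives $c'+\rho(s-3p)$ by time $3p+c'/\rho$. It differs from $c+\rho s$ by an integer.
\end{proof}

\section{How small weights produce exponentially many oscillations}\label{sec:waves}

The triangular wave of period $T$ and phase $\varphi$ is
\[
\Lambda_{T,\varphi}(s)=T/4-\dist(s,\varphi+T\Z).
\]
In~\cite{FIS20}, waves are folded with the help of transition weights $2^{-i}$, which we cannot afford. We use instead two standard devices of electronics. The exclusive-or of two waves a quarter of a period apart has twice their frequency, and limiting the slope of a wave delays it.

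For $0<\eta\leq T/8$, define the \emph{pulse} $\Pi_{T,\varphi,\eta}=\min(\Lambda_{T,\varphi-T/4+\eta},\Lambda_{T,\varphi+T/4-\eta})$.

\begin{lem}\label{lem:pulse}
Let $d=\dist(s,\varphi+T\Z)$. Then $\Pi_{T,\varphi,\eta}(s)=\eta-d$ if $d\leq2\eta$, and $\Pi_{T,\varphi,\eta}(s)\leq-\eta$ if $d\geq2\eta$. In particular,
\begin{equation}\label{eq:xor}
\Lambda_{T/2,\varphi}=\max\big(\min(\Lambda_{T,\varphi-T/8},\Lambda_{T,\varphi+T/8}),\ \min(\Lambda_{T,\varphi+3T/8},\Lambda_{T,\varphi+5T/8})\big).
\end{equation}
\end{lem}
\begin{proof}
Let $\theta=T/4-\eta$. Modulo $T$, the larger of the distances from $s$ to $\varphi\pm\theta$ is $d+\theta$ if $d\leq T/2-\theta$, and is $T-d-\theta\geq T/4+\eta$ otherwise. This gives the first claim. The right-hand side of~\eqref{eq:xor} is $\max(\Pi_{T,\varphi,T/8},\Pi_{T,\varphi+T/2,T/8})$, which is therefore $T/8-\min(d,T/2-d)$.
\end{proof}

Let $\clip_c(x)=\min(c,\max(-c,x))$.

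\begin{lem}\label{lem:delay}
Let $R\geq2$, $0<c\leq(R-1)T/4$ and $\delta=\frac{c}{R(R-1)}$. Let $J\colon[0,M]\to[-c,c]$ be equal to $\clip_c(R\Lambda_{T,\varphi})$ on $[s_0,M]$. Then
\[
\Inf_{R-1}\Sup_{-(R-1)}J=\clip_c\big((R-1)\Lambda_{T,\varphi+\delta}\big)\qquad\text{on }[s_0+2T,M].
\]
\end{lem}
\begin{proof}
After $s_0$, the signal $J$ alternates between the levels $c$ and $-c$ along ramps of duration $2c/R$. A ramp starts every $T/2$ time units. Let $J_1=\Sup_{-(R-1)}J$, so that $J\leq J_1\leq c$. For $s\geq s_0+T$, let $u_0\in[s_0,s]$ be the last time at which $J=c$. In the supremum defining $J_1(s)$, earlier times do no better than $u_0$. On $[u_0,s]$, $J$ is convex, so the supremum is attained at an endpoint:
\[
J_1(s)=\max\big(J(s),\,c-(R-1)(s-u_0)\big).
\]
Thus each falling ramp keeps its starting time and now lasts $2c/(R-1)\leq T/2$. It ends no later than the start of the next rising ramp, which is unchanged. By the symmetric argument, from time $s_0+2T$ on, $\Inf_{R-1}$ stretches the rising ramps of $J_1$ in the same way and leaves the falling ones unchanged. All ramps now have slope $\pm(R-1)$, and their midpoints have moved by $c/(R-1)-c/R=\delta$.
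\end{proof}

\begin{exa}
Let $R=c=2$, $T=8$ and $\varphi=0$. Modulo $8$, the input falls from $2$ to $-2$ during $[1,3]$ and rises back during $[5,7]$. The output falls during $[1,5]$ and rises during $[5,9]$. It is $\Lambda_{8,1}$.
\end{exa}

For large $R$, the delay is only a small fraction of the period. We compensate by maintaining many phases at once. Given integers $p\geq m\geq1$, let $R_0=128+m$, let $K$ be the power of two with $8R_0\leq K<16R_0$, and let
\[
s^*=3p+1+4K,\qquad M=s^*+K.
\]

\begin{prop}\label{prop:waves}
One can build in time polynomial in $p$ an acyclic network on $[0,M]$, with slopes in $[-R_0,R_0]$ and offsets polynomial in $p$, that has for every $\varphi\in2^{-m}\Z$ a signal equal to $128\,\Lambda_{K2^{-m},\varphi}$ on $[s^*,M]$.
\end{prop}
\begin{proof}
For $0\leq j\leq m$, let $T_j=K2^{-j}$, $R_j=R_0-j$ and $s_j=s^*-4T_j$. We build, for all $\varphi\in2^{-j}\Z$, a signal equal to $R_j\Lambda_{T_j,\varphi}$ on $[s_j,M]$. By periodicity, this requires only $K$ signals for each $j$. For $j=0$, each of them is a maximum of $O(M/K)$ minima of two lines with integer coefficients.

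Suppose that level $j<m$ is built. Write $T=T_j$ and $R=R_j$, and let $\varphi\in2^{-j-1}\Z$. The interval $[\frac{T}{8R},\frac{T}{4R}]$ has length at least $2^{-j}$, so it contains some $\delta$ with $\varphi-\delta\in2^{-j}\Z$. Let $c=R(R-1)\delta$. Then $c\in4^{-p}\Z$ and
\[
(R-1)T/8\leq c\leq(R-1)T/4.
\]
Lemma~\ref{lem:lines}, followed by a maximum with $0$, gives a signal $C$ with values in $[0,c]$ that equals $c$ from time $3p+1\leq s_j$ on. We also build $-C$.

Let $i\in\{-1,1,3,5\}$. As $T/8\in2^{-j}\Z$, level $j$ has a signal $U$ of phase $\varphi-\delta+iT/8$. Lemma~\ref{lem:delay} applies to $J=\min(C,\max(-C,U))$. It gives a signal equal to $\clip_c((R-1)\Lambda_{T,\varphi+iT/8})$ from time $s_j+2T=s_{j+1}$ on. We combine these four signals as in~\eqref{eq:xor}. Since $\clip_c$ commutes with $\min$ and $\max$, we get $\clip_c((R-1)\Lambda_{T/2,\varphi})$. This equals $(R-1)\Lambda_{T/2,\varphi}$, because $c\geq(R-1)T/8$. Each level adds $O(Kp)$ nodes.
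\end{proof}

The last waves have $2^m$ periods in $[s^*,M]$. Take $p=m$ and apply Lemma~\ref{lem:realise}. Dividing time by $M$ and multiplying the rates by $M$ brings the clock bound to $1$, and we obtain:

\begin{cor}\label{cor:cutpoints}
For every $m$, there is an acyclic simple WTG with clock bound $1$ whose value function has at least $2^m$ cutpoints, and whose number of locations, rates and weights are non-negative integers bounded by a polynomial in $m$.
\end{cor}

\section{Main hardness result}\label{sec:hardness}

\subsection{A hard recurrence}
A \emph{term} is a function $y\mapsto\min(y_j,y_k)$ or $y\mapsto\max(y_j,y_k)$, where possibly $j=k$. The next lemma rests on the encoding of tapes as numbers used by Siegelmann and Sontag~\cite{SS95}.

\begin{lem}\label{lem:recurrence}
Let $\alpha_1,\alpha_2>0$ be rational, and let $\mathcal A$ be a language in \EXP. There are a dimension $d$ and terms $f_i,g_i$ ($1\leq i\leq d$) with the following property. From a word $\omega$, one can compute in polynomial time an integer $m\geq1$ in unary and a dyadic vector $y^0\in[-\frac14,\frac14]^d$ such that, for the sequence
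\begin{equation}\label{eq:rec}
y^{k+1}_i=\alpha_1f_i(y^k)+\alpha_2g_i(y^k),
\end{equation}
we have $f_1(y^{2^m-1})=-f_2(y^{2^m-1})$, and this number is positive if $\omega\in\mathcal A$ and zero otherwise.
\end{lem}
\begin{proof}
Take a deterministic one-tape machine deciding $\mathcal A$ in exponential time, which never leaves its accepting and rejecting states. Its alphabet is $\{0,\dots,\gamma-1\}$, with $0$ as the blank. A half-tape $a_0a_1\cdots$ is coded by $x=\sum_i2a_i(2\gamma)^{-i}$, which lies in $[2a_0,2a_0+1)$. A configuration is represented by the codes of its two half-tapes, the indicators of the states, and a coordinate equal to $1$.

The indicator of $a_0\geq a$ is $\min(1,\max(0,x-2a+1))$. Sums and differences of such indicators give $a_0$ and the indicator of $a_0=a$. Removing the first symbol gives the code $2\gamma(x-2a_0)$, and inserting $a$ in front gives $2a+x/(2\gamma)$. For each pair of a state and a symbol, we can thus express the indicator $\chi$ that this pair is the current one, and the vector $x'$ obtained by executing its instruction. The entries of $x'$ lie in $[0,2\gamma]$, so the next configuration is the sum over all pairs of $\min(x',2\gamma\chi)$. Hence one step is computed from the coordinates by $+$, $\min$, $\max$ and rational scalars.

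Add to the vector the opposite of each coordinate, and push all scalars to the leaves of the expressions. Multiply by a common denominator, and write integer multiples as sums. We get a fixed circuit of binary gates $+,\min,\max$ that sends each configuration to a positive multiple of the next one. It commutes with multiplication by positive scalars. We arrange it in layers, using $\min(y_j,y_j)$ to copy values.

With an extra coordinate that stays $0$, each gate has the form $f+g$ for two terms. Two rounds of the form~\eqref{eq:rec} compute a layer up to the factor $\alpha_1\alpha_2$: the first produces $\alpha_2f$ and $\alpha_1g$, and the second $\alpha_1(\alpha_2f)+\alpha_2(\alpha_1g)$. We append at least one round of copies, in which $f_i=g_i$, so that the number $r$ of rounds is a power of two. We take one coordinate for each value computed in each round, and identify the last round with the input.

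Let $y^0$ hold the initial configuration in the input coordinates and $0$ elsewhere, multiplied by a positive rational that makes it dyadic and small enough. The input coordinates of $y^{kr}$ are then a positive multiple of the configuration after $k$ steps. Choose $m$ so that $2^m/r$ exceeds the running time. Let coordinates $1$ and $2$ be the input coordinates for the accepting state and its opposite. For these two, $y_i^{2^m}=(\alpha_1+\alpha_2)f_i(y^{2^m-1})$.
\end{proof}

\subsection{Latches}
We apply Lemma~\ref{lem:recurrence} with
\[
\alpha_1=\tfrac12\cdot\tfrac{127}{129},\qquad \alpha_2=\tfrac12\cdot\tfrac{125}{129}\cdot\tfrac{127}{129}.
\]
As $\alpha_1+\alpha_2<1$, all $y^k$ lie in $[-\frac14,\frac14]^d$. We start from the network of Proposition~\ref{prop:waves}. We let $\varepsilon=K2^{-m}/8$, and we choose $p\geq m$, polynomial in $|\omega|$, so that all $\varepsilon y_i^0$ are in $4^{-p}\Z$.

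From now on, we change units: time is $t=(s-s^*)/\varepsilon$, and signals are divided by $\varepsilon$. This preserves slopes, the equations of waiting nodes, and those of gates without offsets. Time starts at a negative value and ends at $8\cdot2^m$; all statements below are restricted to this range. As $s^*$ is an integer and $1024$ divides $K$, we have for every $\varphi\in\frac1{128}\Z$ a signal equal to $128\,\Lambda_{8,\varphi}(t)$ for $t\geq0$. By Lemma~\ref{lem:lines}, we also have signals that settle on $64(t-1)$ and on each $y_i^0-t$ by time $0$.

For $\tau\in\{2,4,7,8\}$ and $k\in\N$, let $\tau_k=\tau+8k$. The $k$th \emph{window} of $\tau$ is the interval $|t-\tau_k|<\frac12$. The \emph{shutter} $S_\tau$ is the minimum of the signal for $64(t-1)$ and of the two waves that form $128\,\Pi_{8,\tau,1/4}$. We have
\begin{equation}\label{eq:shutter}
S_\tau(t)\geq16\ \text{ if }|t-\tau_k|\leq\tfrac18\text{ for some }k\in\N,\qquad
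S_\tau(t)\leq-32\ \text{ outside the windows of }\tau.
\end{equation}
Indeed, the line gives the second bound for $t\leq\frac12$, Lemma~\ref{lem:pulse} gives it for $t\geq\frac12$, and both the line and the pulse satisfy the first. Shutters are acyclic, so we can also build $-S_\tau$.

The \emph{latch} with centre $\tau$, slope $\rho\in\{\pm1,\pm3\}$ and inputs $A_1,A_2$ is
\[
U=\Sup_\rho\min(A_1,A_2,S_\tau)\ \text{ if }\rho<0,\qquad
U=\Inf_\rho\max(A_1,A_2,-S_\tau)\ \text{ if }\rho>0.
\]
It records a weighted mean of its inputs in each window and keeps it until the next one. The following lemma assumes nothing about the inputs outside the windows, which will allow us to connect latches in cycles.

\begin{lem}\label{lem:latch}
Let $|h|\leq4$, $|\rho_1-\rho_2|\geq4$, and $\rho=\theta\rho_1+(1-\theta)\rho_2$ with $0<\theta<1$. Suppose that, for all $j\leq k$, on the $j$th window of $\tau$,
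\[
A_1(t)=h+a_j+\rho_1(t-\tau_j),\qquad A_2(t)=h+b_j+\rho_2(t-\tau_j),\qquad\text{with } |a_j|,|b_j|\leq\tfrac14.
\]
Then $U(t)=h+\theta a_k+(1-\theta)b_k+\rho(t-\tau_k)$ for $t\in[\tau_k+\frac12,\tau_k+\frac{15}2]$.
\end{lem}
\begin{proof}
Up to negating all signals, $\rho<0$. Let $J=\min(A_1,A_2,S_\tau)$ and $\ell_j(u)=h+\theta a_j+(1-\theta)b_j+\rho(u-\tau_j)$. On the $j$th window, $J\leq\theta A_1+(1-\theta)A_2=\ell_j$. The two inputs meet within $\frac18$ of $\tau_j$, at a height below $5$, so $J=\ell_j$ there by~\eqref{eq:shutter}. Hence this window contributes exactly $\ell_j(t)$ to the supremum defining $U(t)$. For $j<k$, we have $\ell_j\leq\ell_k+\frac12-8|\rho|<\ell_k$. Any other time $u\leq t$ is outside all windows, and contributes at most $-32$. Finally, $\ell_k(t)\geq-4-\frac14-3\cdot\frac{15}2>-32$.
\end{proof}

\subsection{Value of the simulating game}
For an integer $h\in[-4,4]$, let $E^+_{\tau,h}$ be the wave of phase $\tau+2-h/128$, and $E^-_{\tau,h}$ the wave of phase $\tau-2+h/128$. On the $j$th window of $\tau$, we have $E^\pm_{\tau,h}(t)=h\pm128(t-\tau_j)$.

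For each $i\leq d$, we add the four latches of the table below, and a gate $Z_i$ that takes the maximum of $Z'_i$ and of the signal for $y_i^0-t$. The inputs $f_i(Z)$ and $g_i(Z)$ are gates. The last four columns give the parameters with which we will use Lemma~\ref{lem:latch}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|cccc}
\text{latch}&\tau&\rho&A_1&A_2&h&\rho_1&\rho_2&\theta\\\hline
P'_i&2&1&g_i(Z)&E^+_{2,-2}&-2&-1&128&127/129\\
P_i&4&1&f_i(Z)&E^+_{4,-4}&-4&-1&128&127/129\\
N_i&7&-3&P'_i&E^-_{7,3}&3&1&-128&125/129\\
Z'_i&8&-1&P_i&N_i&0&1&-3&1/2
\end{array}
\]
The new nodes have no offsets, and each has a path to a shutter, so the result is a network.

\begin{lem}\label{lem:simulation}
Every solution of this network satisfies $P_i(8\cdot2^m)=\frac{127}{129}f_i(y^{2^m-1})$ for all $i$.
\end{lem}
\begin{proof}
We show by induction on $k<2^m$ that, for all $i$,
\begin{equation}\label{eq:inv}
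Z_i(8k+u)=y_i^k-u\qquad\text{for }u\in[\tfrac12,\tfrac{15}2].
\end{equation}
For $k=0$, this holds because $Z'_i\leq-32$ up to time $\frac{15}2$, by~\eqref{eq:shutter}. Suppose that it holds up to $k$. Terms commute with adding the same number to all coordinates, so $f_i(Z)(8j+u)=f_i(y^j)-u$ for $j\leq k$ and $u\in[\frac12,\frac{15}2]$, and likewise for $g_i$. We apply Lemma~\ref{lem:latch} to the first three rows of the table, in order. For all $j\leq k$, we get
\begin{align*}
P'_i(8j+u)&=\tfrac{127}{129}\,g_i(y^j)+3+(u-7)&&\text{for }u\in[\tfrac52,\tfrac{19}2],\\
P_i(8j+u)&=\tfrac{127}{129}\,f_i(y^j)+(u-8)&&\text{for }u\in[\tfrac92,\tfrac{23}2],\\
N_i(8j+u)&=\tfrac{125}{129}\cdot\tfrac{127}{129}\,g_i(y^j)-3(u-8)&&\text{for }u\in[\tfrac{15}2,\tfrac{29}2].
\end{align*}
If $k+1<2^m$, the last row then gives $Z'_i(8(k+1)+u)=y_i^{k+1}-u$ for $u\in[\frac12,\frac{15}2]$, by the choice of $\alpha_1$ and $\alpha_2$. This exceeds $y_i^0-8(k+1)-u$, so~\eqref{eq:inv} holds for $k+1$. The lemma is the formula for $P_i$ with $j=2^m-1$ and $u=8$.
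\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Membership follows from Theorem~\ref{thm:upper}. For hardness, the number of nodes, the slopes, the offsets and the bound $M$ of our network are polynomial in $|\omega|$. Lemma~\ref{lem:realise} turns it into a simple WTG $\G$ with non-negative rates and weights of polynomial magnitude. For $i\in\{1,2\}$, let $q_i$ be the location of $P_i$, and let $c_i$ be the integer $R_0M-\pi(q_i)$. By Lemma~\ref{lem:simulation},
\begin{equation}\label{eq:final}
\Val_\G(q_i,0)=c_i+\tfrac{127}{129}\,\varepsilon f_i(y^{2^m-1}).
\end{equation}
By Lemma~\ref{lem:recurrence}, $\Val_\G(q_1,0)\leq c_1$ if and only if $\omega\notin\mathcal A$. Since \EXP{} is closed under complement, the problem is \EXP-hard. We bring the clock bound to $1$ as for Corollary~\ref{cor:cutpoints}.
\end{proof}

The gap in~\eqref{eq:final} is doubly exponentially small. One reset and one negative weight make it infinite, so that approximating the value of a general one-clock WTG is no easier than computing it.

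\begin{cor}\label{cor:gap}
It is \EXP-hard to distinguish one-clock WTGs of value $0$ from those of value $-\infty$, even with unary weights. In particular, deciding whether a value is $-\infty$ is \EXP-complete.
\end{cor}
\begin{proof}
Add to $\G$ an urgent location $q_0$ of \Min, with transitions of weight $0$ to $q_2$ and to a new target of final weight $0$. Turn the old target into an urgent location, whose only transition has weight $-c_2$, resets the clock and leads to $q_0$. Let $\xi=\Val_\G(q_2,0)-c_2$. By~\eqref{eq:final}, $\xi<0$ if $\omega\in\mathcal A$, and $\xi=0$ otherwise. By Lemma~\ref{lem:psi}, the value of $(q_0,0)$ is the greatest $y\in\Rbar$ with $y=\min(0,\xi+y)$. It is $-\infty$ in the first case and $0$ in the second.
\end{proof}

\section{Conclusion}

The value problem of one-clock WTGs is \EXP-complete, whether weights are arbitrary or non-negative, whether they are written in binary or in unary, and whether or not resets are allowed. Since acyclic games with non-negative weights are in \PSPACE~\cite{FIS20}, the additional difficulty comes from cycles, along which values can be averaged exponentially many times.

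Two questions remain. The degree of our algorithm in $L$ grows with the number of locations, and it would be interesting to obtain a running time $f(n)L^{O(1)}$. Also, our lower bound spends one unit of slope for each doubling of the frequency, so it leaves open the complexity of unary games with a fixed set of rates.

\end{document}
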